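\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}

\begin{document}

\title{On the Optimality of Gaussian Linear Assignments\\
for the Fading Paper Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fading paper channel, in which the transmitter knows
the interference and the receiver knows the fade. Bennatan and
Burshtein proved that among linear assignments with given covariances,
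the Gaussian one has the highest rate. Their proof constructs Lagrange
multipliers for an infinite-dimensional concave program. We give a
short proof that uses the maximum-entropy property of the Gaussian
distribution once. The receiver is handed the interference minus a
linear function of the auxiliary variable. This reduces the rate to a
single entropy, up to a constant, and the linear function can be chosen
so that the Gaussian assignment gains nothing. We also show that the
three regularity conditions of the original theorem can be dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dirty-paper coding is the basic tool for transmission over the
multi-antenna Gaussian broadcast channel. It originates with
Costa~\cite{Costa}, who showed that Gaussian interference known to the
transmitter costs no capacity. Caire and Shamai~\cite{CS} applied it to
broadcasting, and Weingarten \emph{et al.}~\cite{WSS} proved that the
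resulting rate region is optimal.

Costa's scheme must be tuned to the channel matrix, which the
transmitter of a fading channel may not know. Bennatan and
Burshtein~\cite{BB} studied this \emph{fading-paper} problem for
\emph{linear assignments}. These keep the algebraic form of Costa's
auxiliary variable but allow any input distribution. Their main result
\cite[Theorem~1]{BB} is that a Gaussian distribution is the best one.
They prove it by viewing the rate as a concave functional of two
conditional densities, establishing a sufficient condition for
optimality, and solving for the multipliers that this condition
requires.

Zhang \emph{et al.}~\cite{ZKL} evaluated Gaussian assignments on the
scalar channel, under ergodic and quasi-static fading. Vaze and
Varanasi~\cite{VV} developed algorithms for optimizing their
parameters. Both works take the input to be Gaussian from the outset.
We are not aware of a published proof of the theorem other than the
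one in~\cite{BB}.

In this paper we prove the theorem by giving side information to the
receiver. The strategy is borrowed from the Gaussian interference
channel~\cite{AV,SKC,MK}. In the terminology of Annapureddy and
Veeravalli~\cite{AV}, one looks for a genie that is \emph{useful} (with
its help, Gaussian inputs are optimal) and \emph{smart} (it does not
help Gaussian inputs). Our contribution is the observation that linear
assignments always admit such a genie, and that it is obtained from one
linear regression.

Two further ingredients have close precedents. Kim \emph{et
al.}~\cite{KSC}, in their work on state amplification, used the
identity $I(U;Y)-I(U;S)=I(U,S;Y)-I(S;U,Y)$, of which our
equation~\eqref{eq:identity} is a variant. Applying Gaussian regression
coefficients to non-Gaussian variables with the same covariance is the
standard way of proving the conditional maximum-entropy inequality of
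Thomas~\cite{Thomas}. That inequality could be used to bound the last
term of the identity above. With the genie, a single unconditional
bound suffices for the whole rate.

Sec.~\ref{sec:background} fixes notation and lists the facts that we
use. The theorem is stated and proved in Sec.~\ref{sec:fading}.
Sec.~\ref{sec:comparison} relates the proof to the dirty-paper
converse, and Sec.~\ref{sec:conclusion} concludes. Singular covariance
matrices, which are excluded in~\cite{BB}, are treated in the Appendix.

\section{Background}\label{sec:background}

\subsection{Notation}

We follow the notation of~\cite{BB}. Signals are real column vectors.
The random channel matrix is $H$, a realization of it is $\bH$, and
$\E_H$ is expectation over $H$. We write $\Sigma_X$ for the covariance
of $\bX$ and $\Sigma_{S,X}$ for the cross-covariance of $\bS$ and
$\bX$. Logarithms are natural.

\subsection{Differential Entropy}\label{sec:entropy}

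Let $\bT$ and $\bT'$ be random vectors with finite second moments, and
let $\Theta$ be any random variable. The entropies $h(\bT)$ and
$h(\bT\mid\Theta)$ lie in $[-\infty,\infty)$, a distribution without a
density being assigned entropy $-\infty$. We use the following textbook
facts~\cite[Ch.~8]{CT}.
\begin{enumerate}
\item $h(\bT\mid\Theta)=h(\bT)-I(\Theta;\bT)$ and
$h(\bT,\bT'\mid\Theta)=h(\bT\mid\Theta)+h(\bT'\mid\bT,\Theta)$.%
\footnote{No density is required of $\Theta$. If $\gamma$ is the
standard Gaussian density, then
$h(\bT\mid\Theta)=-\E\log\gamma(\bT)-D(P_{\bT\mid\Theta}\|\gamma\mid
P_\Theta)$, and the first term is finite. Both identities are thus
instances of the chain rule for relative entropy.}
\item Adding a function of $\Theta$ to $\bT$ does not change
$h(\bT\mid\Theta)$.
\item $h(\bT)\le h(\bT_G)$ if $\bT_G$ is Gaussian and has the same
covariance as $\bT$.
\end{enumerate}

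\section{The Fading-Paper Problem}\label{sec:fading}

\subsection{Channel Model}

The receiver observes the pair $(\bY,H)$, where
\begin{equation}\label{eq:channel}
\bY=H(\bX+\bS)+\bZ .
\end{equation}
The input $\bX$ and the interference $\bS$ are $M$-dimensional, and the
noise $\bZ$ is $N$-dimensional. Both $\bS$ and $\bZ$ are zero-mean
Gaussian, and $\Sigma_Z$ is nonsingular. The $N\times M$ matrix $H$ has
any distribution with $\E\,\tr(HH^T)<\infty$. The transmitter knows
$\bS$ but not $H$. Accordingly, $\bX$ may depend on $\bS$, while
$(\bS,\bX)$, $H$ and $\bZ$ are mutually independent.

\subsection{The Linear-Assignment Capacity}

\begin{definition}[\cite{BB}]
A \emph{linear assignment} consists of an $M\times M$ matrix $\bF$ and
a zero-mean input $\bX$ with finite second moments, whose joint
distribution with $\bS$ is otherwise arbitrary. Its auxiliary variable
is $\bU=\bF\bS+\bX$, and its rate is the Gel'fand--Pinsker~\cite{GP}
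expression
\begin{equation}\label{eq:rate}
R=I(\bU;\bY,H)-I(\bU;\bS).
\end{equation}
Its \emph{setting} is the collection
$(\Sigma_S,\Sigma_{S,X},\Sigma_X,\bF)$.
\end{definition}

The linear-assignment capacity is the supremum of $R$ over linear
assignments that meet the power constraint $\tr\,\Sigma_X\le P$. The
rate is always well defined in $[-\infty,\infty)$, because with
$\Sigma=\Cov(\bX+\bS)$,
\[
I(\bU;\bY,H)\le I(\bX,\bS;\bY\mid H)
\le\tfrac12\E_H\log\det\bigl(I+\Sigma_Z^{-1}H\Sigma H^T\bigr)
\le\tfrac12\E_H\tr\bigl(\Sigma_Z^{-1}H\Sigma H^T\bigr)<\infty .
\]

Every setting contains a \emph{Gaussian assignment}, whose input
$\bX_G$ is jointly Gaussian with $\bS$. We denote its auxiliary
variable, output and rate by $\bU_G$, $\bY_G$ and $R_G$.

The theorem in~\cite{BB} carries three regularity conditions: certain
expectations over $H$ are finite, $(\bS,\bU)$ has a nonsingular
covariance matrix, and $\bU$ has a conditional density given $\bS$. We
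keep only the second, and remove it too in the Appendix.

\begin{theorem}\label{thm:main}
Fix a setting in which the covariance matrix of $(\bS,\bU)$ is
nonsingular. Then $R\le R_G$ for every linear assignment with this
setting. That is, the maximum rate in the setting is achieved by an
input that is jointly Gaussian with $\bS$.
\end{theorem}

\begin{IEEEproof}
The plan is to reveal $\bV=\bS-A\bU$ to the receiver. We first compute
the resulting rate for an arbitrary matrix $A$, and then choose $A$ so
that the Gaussian assignment does not benefit.

By nonsingularity, $h(\bS)$ and $I(\bU_G;\bS)$ are finite. We may
assume that $I(\bU;\bS)$ is finite too, since otherwise $R=-\infty$. As
$H$ is independent of $\bU$, the rate $R$ is the average over $\bH$ of
$I(\bU;\bY\mid H=\bH)-I(\bU;\bS)$, and likewise for $R_G$. It therefore
suffices to compare the two assignments for each fixed $H=\bH$, and we
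omit this conditioning from the notation.

Given $\bU$, the vector $\bV$ is a translate of $\bS$. Given both $\bU$
and $\bV$, the vectors $\bS$ and $\bX$ are known, so $\bY$ is a
translate of the independent noise $\bZ$. Hence
\[
h(\bV,\bY)-I(\bU;\bV,\bY)=h(\bV,\bY\mid\bU)
=h(\bS\mid\bU)+h(\bZ)=h(\bS)-I(\bU;\bS)+h(\bZ).
\]
The right-hand side is finite, so we may rearrange this as
\begin{equation}\label{eq:identity}
I(\bU;\bV,\bY)-I(\bU;\bS)=h(\bV,\bY)-h(\bS)-h(\bZ).
\end{equation}
The same identity holds for the Gaussian assignment, with
$\bV_G=\bS-A\bU_G$.

We now take $A$ from the linear regression of $\bS$ on
$(\bU_G,\bY_G)$,
\begin{equation}\label{eq:regression}
\bS=A\bU_G+B\bY_G+\bDelta .
\end{equation}
The residual $\bDelta$ is uncorrelated with $(\bU_G,\bY_G)$ and jointly
Gaussian with this pair, so it is independent of it. Since
$\bV_G=B\bY_G+\bDelta$, we get
\begin{equation}\label{eq:smart}
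I(\bU_G;\bV_G\mid\bY_G)=I(\bU_G;\bDelta\mid\bY_G)=0 .
\end{equation}

Finally, $(\bV,\bY)$ and $(\bV_G,\bY_G)$ have the same covariance,
because they are the images of $(\bS,\bX,\bZ)$ and $(\bS,\bX_G,\bZ)$
under the same linear map. Thus,
\begin{align*}
I(\bU;\bY)-I(\bU;\bS)
&\le I(\bU;\bV,\bY)-I(\bU;\bS)\\
&\overset{(a)}{=}h(\bV,\bY)-h(\bS)-h(\bZ)\\
&\overset{(b)}{\le}h(\bV_G,\bY_G)-h(\bS)-h(\bZ)\\
&\overset{(c)}{=}I(\bU_G;\bV_G,\bY_G)-I(\bU_G;\bS)\\
&\overset{(d)}{=}I(\bU_G;\bY_G)-I(\bU_G;\bS).
\end{align*}
Here (a) and (c) are~\eqref{eq:identity}, (b) is the maximum-entropy
property, and (d) follows from~\eqref{eq:smart}.
\end{IEEEproof}

The matrix $A$ depends on $\bH$. This causes no difficulty, since $A$
does not appear at either end of the chain and is not part of the
transmission scheme. The maximal rate is the one given in~\cite{BB},
\[
R_G=h(\bU_G\mid\bS)-h(\bU_G\mid\bY_G,H)
=\tfrac12\log\det\Sigma_{U\mid S}
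-\tfrac12\E_H\log\det\Sigma_{U\mid Y,H}(H),
\]
where the two matrices are the conditional covariances of $\bU_G$ given
$\bS$ and given $(\bY_G,H)$.

The proof uses the form of the channel only through the fact that, for
each fade, $\bY-\bZ$ is linear in $(\bX,\bS)$. It therefore applies
equally to $\bY=H_1\bX+H_2\bS+\bZ$ with $(H_1,H_2)$ of finite energy
and known to the receiver. This includes the fading-dirt channel
studied by Rini and Shamai~\cite{RS}.

\section{Comparison with the Dirty-Paper Converse}
\label{sec:comparison}

Setting $A=0$ reveals the interference itself, and~\eqref{eq:identity}
then gives
\[
I(\bU;\bY)-I(\bU;\bS)\le h(\bY\mid\bS)-h(\bZ)=I(\bX;\bY\mid\bS).
\]
This is the familiar no-interference bound. A Gaussian assignment meets
it exactly when $I(\bU_G;\bS\mid\bY_G)=0$, which Costa's choice of
$\bF$ ensures for a fixed channel. Under fading, a single $\bF$
generally cannot do so for all $\bH$, and the bound is loose. The term
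$-A\bU$ compensates for the mismatch between $\bF$ and the actual fade.

For example, let $M=N=1$, $\Sigma_X=\Sigma_S=\Sigma_Z=1$,
$\Sigma_{S,X}=0$ and $\bF=1/2$. When the fade equals $t$, the
coefficients in~\eqref{eq:regression} are
\[
A=\frac{2(1-t^2)}{t^2+5},\qquad B=\frac{2t}{t^2+5}.
\]
Thus $A$ vanishes precisely when $t^2=1$, which is when $\bF$ equals
Costa's coefficient $t^2/(t^2+1)$. At $t=2$ we have $A=-2/3$, and the
covariance matrix of $(\bV,\bY)$ has determinant $4$. The resulting
bound $\frac12\log4$ is the rate of the Gaussian assignment at this
fade, whereas the no-interference bound is $\frac12\log5$.

\section{Conclusion}\label{sec:conclusion}

\subsection{Suggestions for Further Research}

\begin{enumerate}
\item \textbf{Nonlinear assignments.} The derivation
of~\eqref{eq:identity} remains valid when $\bX$ is any function of
$(\bU,\bS)$ and $\bV=\bS-g(\bU)$, provided that both have finite second
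moments. We do not know whether some choice of $g$ yields a good upper
bound on the unrestricted fading-paper capacity.
\item \textbf{Several users.} Theorem~\ref{thm:main} concerns one user
who faces Gaussian interference and noise. It does not imply that
Gaussian signals are jointly optimal for broadcasting. Indeed, Abbe and
Zheng~\cite{AZ} showed that non-Gaussian superposition codes can
outperform Gaussian ones under fading. The corresponding question for
fading-paper transmission is not addressed here.
\end{enumerate}

\subsection{Concluding Remarks}

We have given a short proof of the theorem of Bennatan and Burshtein.
Once the receiver is told $\bS-A\bU$, the rate depends on the input
distribution only through the entropy $h(\bV,\bY)$, and a Gaussian
input maximizes this entropy. The argument requires no multipliers, no
explicit conditional densities and no computation of covariance
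matrices.

\appendix[Singular Settings]

We show that $R\le R_G$ in every setting. Write $\bS=L\bW$, where $L$
has full column rank and $\bW$ is a standard Gaussian vector. (If
$\Sigma_S=0$, then $\bW$ is empty and its entropy is taken to be zero.)
Each of $\bS$ and $\bW$ is a linear function of the other, so
$I(\bU;\bS)=I(\bU;\bW)$. As before, we may assume that this quantity is
finite.

Let $\bW=C\bU_G+\bDelta'$ be the linear regression of $\bW$ on $\bU_G$.
Regressions are orthogonal projections, so they exist whether or not
the covariances are singular. The Gaussian residual $\bDelta'$ is
independent of $\bU_G$ and has the same covariance as $\bW-C\bU$. Hence
\[
h(\bW\mid\bU_G)=h(\bDelta')\ge h(\bW-C\bU)\ge h(\bW\mid\bU)>-\infty ,
\]
and so $I(\bU_G;\bW)$ is finite.

In the proof of Theorem~\ref{thm:main}, nonsingularity served only to
make $h(\bS)$ and $I(\bU_G;\bS)$ finite. That proof now applies with
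$\bW$ in place of $\bS$, taking $\bV=\bW-A\bU$ and regressing $\bW$ on
$(\bU_G,\bY_G)$. \hfill$\square$

\end{document}
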